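\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\graph}{Gr}
\newcommand{\inner}[2]{\langle{#1},{#2}\rangle}
\newcommand{\tos}{\rightrightarrows}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{A non-type (D) difference operator in $c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bueno and Svaiter proved that $c_0$, and every Banach space containing it,
carries a maximal monotone operator which is not of type (D). We prove this
with the central difference $(x_n)\mapsto(x_{n+1}-x_{n-1})$, for which the
verification reduces to one telescoping sum and a test against the unit
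vectors. Written in a suitable basic sequence, the same formula gives a
non-type (D) operator in every non-reflexive Banach space.

\medskip
\noindent keywords: maximal monotone, type (D), central difference, bidual,
basic sequence.
\end{abstract}

\section{Introduction}

Throughout, Banach spaces are real, $X^*$ is the dual of $X$, and $X$ is viewed
as a subspace of $X^{**}$. All duality products are written
$\inner{\cdot}{\cdot}$. A point-to-set operator $T:X\tos X^*$ is determined by
its graph $\graph(T)\subset X\times X^*$, and its domain $\dom(T)$ is the
projection of the graph on $X$. We call $T$ \emph{linear} if its graph is a
linear subspace, and \emph{point-to-point} if no $T(x)$ has more than one
element.

Two pairs $(x,x^*)$ and $(y,y^*)$ in $X^{**}\times X^*$ are
\emph{monotonically related} if
\[
\inner{x-y}{x^*-y^*}\geq0 .
\]
An operator $X\tos X^*$ or $X^{**}\tos X^*$ is \emph{monotone} when any two
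points of its graph are so related. It is \emph{maximal monotone} when, in
addition, no further point of $X\times X^*$ (respectively, of
$X^{**}\times X^*$) is related to the whole graph. By Zorn's Lemma, each
monotone subset of $X^{**}\times X^*$ lies in the graph of a maximal monotone
operator $X^{**}\tos X^*$.

The sequence spaces $c_0$, $\ell^1=(c_0)^*$ and $\ell^\infty=(\ell^1)^*$ have
their usual norms and the pairing $\inner{x}{y}=\sum_{n\geq1}x_ny_n$. We write
$e^k$ for the $k$-th unit vector and put $e^0=0$.

\begin{definition}[Gossez \cite{Gos71}]
Let $T:X\tos X^*$ be maximal monotone. Its \emph{monotone closure}
$\widetilde T:X^{**}\tos X^*$ has as graph the set of points of
$X^{**}\times X^*$ monotonically related to every point of $\graph(T)$. The
operator $T$ is of \emph{type (D)} if each point of $\graph(\widetilde T)$ is
the limit of a bounded net in $\graph(T)$, for the weak$^*$ topology on $X^{**}$
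and the norm topology on $X^*$.
\end{definition}

In a reflexive space $\widetilde T=T$, so that type (D) is automatic. It fails
for an operator of Gossez on $\ell^1$ \cite{Gos72} and for one of Fitzpatrick
and Phelps on $L^1[0,1]$ \cite{FP}. Borwein \cite[\S4, question 3]{Bor} asked
whether there is a non-reflexive space on which every maximal monotone operator
is of type (D), and tentatively conjectured that spaces without a copy of
$\ell^1$ have this property. Bueno and Svaiter \cite{BS} refuted the conjecture.
They found a linear, point-to-point, maximal monotone operator on $c_0$ which
has infinitely many maximal monotone extensions to the bidual and is not of
type (D). They also showed that the existence of a non-type (D) operator passes
from a space to any space containing it isometrically.

Bauschke, Borwein, Wang and Yao \cite{BBWY} put this construction in an abstract
setting and reached all spaces containing an isomorphic copy of $c_0$,
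$\ell^1$, the James space or its dual. Simons \cite[\S10]{Sim} treated a variant
of the example on $c_0$, and remarked that maximality is the harder part of the
proof. Bueno and Svaiter \cite{BS2} also gave a very short example on
$X\times X^*$ for non-reflexive $X$, but $c_0$ is not a space of this form.

The examples on $c_0$ in \cite{BS,BBWY,Sim} are built from tail sums, on a
subspace cut out by a zero-sum condition. In \cite{BS,BBWY}, testing a
monotonically related point against the graph determines it only up to an
additive constant. One must then identify that constant and show, by a separate
sign argument, that it vanishes.

Here we use a different operator, the central difference, which needs no tail
sums and no zero-sum condition. Testing against the $k$-th unit vector returns
exactly the $k$-th equation that defines it, so maximality is immediate. Its
monotonicity, its extensions and the failure of type (D) are all read off one
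identity. Section~\ref{sec:c0} proves the results of \cite{BS} described above
in this way, using only the Hahn--Banach Theorem and Zorn's Lemma. In
particular, it needs neither Gossez's uniqueness theorem \cite{Gos77} nor the
equivalence of types (D) and (NI) \cite{MS}, both of which are used in
\cite{BS}. We keep three ideas from \cite{BS}: testing along lines of finitely
supported vectors, separating extensions by the parameters $\tau$ and $1/\tau$,
and the definition of the operator on a larger space.

Section~\ref{sec:all}, which is not needed for those results, answers Borwein's
question in the negative for all non-reflexive spaces. To our knowledge, the
example and this last result are new.

\section{A non-type (D) difference operator on $c_0$}\label{sec:c0}

For a real sequence $x=(x_n)_{n\geq1}$, put $x_0=0$ and define
\[
(Dx)_n=x_{n+1}-x_{n-1},\qquad n=1,2,\dots
\]
Since $x_n(Dx)_n=x_nx_{n+1}-x_{n-1}x_n$, telescoping gives
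\begin{equation}\label{eq:tel}
\inner{x}{Dx}=\lim_{n\to\infty}x_nx_{n+1}
\qquad\text{whenever } x\in\ell^\infty,\ Dx\in\ell^1 .
\end{equation}

\begin{lemma}\label{lem:max}
The linear point-to-point operator $T:c_0\tos\ell^1$ with
\[
\graph(T)=\{(x,y)\in c_0\times\ell^1\mid y=Dx\}
\]
is maximal monotone.
\end{lemma}

\begin{proof}
By \eqref{eq:tel}, $\inner{x}{y}=0$ on the subspace $\graph(T)$, so $T$ is
monotone. Let $(x,y)\in c_0\times\ell^1$ be monotonically related to
$\graph(T)$. As $De^k=e^{k-1}-e^{k+1}$, for every $k\geq1$ and $t\in\R$ the pair
$(te^k,tDe^k)$ is in $\graph(T)$, and
\[
0\leq\inner{x-te^k}{y-tDe^k}=\inner{x}{y}+t\,(x_{k+1}-x_{k-1}-y_k).
\]
The coefficient of $t$ must vanish for each $k$. This says that $y=Dx$.
\end{proof}

\begin{proposition}\label{pro:nond}
The operator $T$ is not of type (D), and it has infinitely many maximal monotone
extensions $\ell^\infty\tos\ell^1$.
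\end{proposition}

\begin{proof}
For $\tau>0$ let $p^\tau=(1/\tau,\tau,1/\tau,\tau,\dots)$, so that
$Dp^\tau=\tau e^1$. If $(x,y)\in\graph(T)$, then \eqref{eq:tel} applied to
$p^\tau-x$ gives
\begin{equation}\label{eq:one}
\inner{p^\tau-x}{\tau e^1-y}=1 .
\end{equation}
Thus $(p^\tau,\tau e^1)\in\graph(\widetilde T)$. Along a net in $\graph(T)$ with
$x$ bounded and $y\to\tau e^1$ in norm, the left side of \eqref{eq:one} would
tend to $0$. So there is no such net, and $T$ is not of type (D).

By \eqref{eq:one} and Zorn's Lemma, $T$ has a maximal monotone extension
$\ell^\infty\tos\ell^1$ through each point $(p^\tau,\tau e^1)$. No such
extension contains two of these points, because for $\sigma\neq\tau$
\[
\inner{p^\tau-p^\sigma}{\tau e^1-\sigma e^1}
=(1/\tau-1/\sigma)(\tau-\sigma)<0 .\qedhere
\]
\end{proof}

This completes the counterexample. The next result is due to Bueno and Svaiter
\cite{BS} for isometric copies and appears in \cite[\S2]{BBWY} for isomorphic
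ones. We use their operator, but obtain the failure of type (D) directly from
the definition.

\begin{theorem}\label{teo:sub}
If a Banach space $X$ carries a maximal monotone operator $T$ which is not of
type (D), then so does every Banach space $\Omega$ containing an isomorphic copy
of $X$. The operator on $\Omega$ can be taken linear if $T$ is linear.
\end{theorem}

\begin{proof}
Monotonicity and type (D) are unaffected by an equivalent renorming, so we may
take $X$ to be a closed subspace of $\Omega$. Let $j:X\to\Omega$ be the
inclusion. The restriction map $j^*:\Omega^*\to X^*$ is onto, by the
Hahn--Banach Theorem. Define $S:\Omega\tos\Omega^*$ by
\[
\graph(S)=\{(x,w^*)\in X\times\Omega^*\mid (x,j^*w^*)\in\graph(T)\}.
\]
Then $S$ is monotone, and it is linear if $T$ is.

Let $(z,z^*)\in\Omega\times\Omega^*$ be monotonically related to $\graph(S)$,
and fix $(x,w^*)\in\graph(S)$. If $v^*\in\Omega^*$ vanishes on $X$, then
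$(x,w^*+tv^*)\in\graph(S)$, and so
$\inner{z-x}{z^*-w^*}\geq t\inner{z}{v^*}$, for all $t\in\R$. Hence
$\inner{z}{v^*}=0$ for all such $v^*$, that is, $z\in X$. As $j^*$ is onto,
$(z,j^*z^*)$ is monotonically related to $\graph(T)$ and therefore belongs to
it. So $S$ is maximal monotone.

Suppose $S$ is of type (D). Take $(x^{**},x^*)\in\graph(\widetilde T)$ and write
$x^*=j^*z^*$. For $(x,w^*)\in\graph(S)$,
\[
\inner{j^{**}x^{**}-x}{z^*-w^*}=\inner{x^{**}-x}{x^*-j^*w^*}\geq0,
\]
so some bounded net $(x_i,w_i^*)$ in $\graph(S)$ converges
weak$^*\times$norm to $(j^{**}x^{**},z^*)$. Since $j^*$ is continuous and onto,
the bounded net $(x_i,j^*w_i^*)$ in $\graph(T)$ converges weak$^*\times$norm to
$(x^{**},x^*)$. Thus $T$ is of type (D), a contradiction.
\end{proof}

Proposition~\ref{pro:nond} and Theorem~\ref{teo:sub} now give the following.

\begin{corollary}
Every Banach space with a subspace isomorphic (in particular, isometric) to
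$c_0$ carries a linear maximal monotone operator which is not of type (D).
\end{corollary}

\section{Non-type (D) operators on non-reflexive spaces}\label{sec:all}

The proof of Lemma~\ref{lem:max} makes no use of the norm of $c_0$, so it can be
repeated in other bases. The idea of building non-type (D) operators from the
partial sums of a Schauder basis is due to Bauschke, Borwein, Wang and Yao
\cite[\S4]{BBWY}, who work with bases whose partial sums converge weak$^*$ in
the bidual. For the central difference, bounded partial sums suffice. We can
therefore apply a classical theorem of Singer \cite{Sin} and Pe{\l}czy\'nski
\cite{Pel}: \emph{every non-reflexive Banach space contains a basic sequence
$(u_n)$ of type P}, that is, a Schauder basis of its closed linear span with
\begin{equation}\label{eq:P}
\inf_n\|u_n\|>0,\qquad \sup_n\|u_1+\dots+u_n\|<\infty .
\end{equation}

\begin{theorem}
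Every non-reflexive Banach space carries a linear maximal monotone operator
which is not of type (D). Hence a Banach space is reflexive if and only if all
its maximal monotone operators are of type (D).
\end{theorem}

\begin{proof}
Take a basic sequence satisfying \eqref{eq:P}, and let $E$ be its closed linear
span. By Theorem~\ref{teo:sub}, it is enough to find the operator on $E$.
Identify $x=\sum x_nu_n\in E$ with the sequence $(x_n)$, and $y\in E^*$ with the
sequence $y_n=\inner{u_n}{y}$. Then $\inner{x}{y}=\sum x_ny_n$, and $x_n\to0$ by
the first part of \eqref{eq:P}. Finitely supported sequences belong to both $E$
and $E^*$, since the coordinate functionals are continuous. These are the only
properties of $c_0$ and $\ell^1$ used in Lemma~\ref{lem:max}. So
\[
\graph(T)=\{(x,y)\in E\times E^*\mid y=Dx\}
\]
defines a linear maximal monotone operator, with $\inner{x}{y}=0$ on its graph.

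The bounded sequence $s_n=u_1+\dots+u_n$ has a weak$^*$ cluster point
$p\in E^{**}$. Let $f\in E^*$ be the first coordinate functional. For
$(x,y)\in\graph(T)$ we have
\[
\inner{s_n}{f}=1,\qquad
\inner{s_n}{y}=\sum_{k=1}^n(x_{k+1}-x_{k-1})=x_n+x_{n+1}-x_1 .
\]
Hence $\inner{p}{f}=1$ and $\inner{p}{y}=-x_1$, and
\[
\inner{p-x}{f-y}=1+x_1-x_1+0=1 .
\]
As with \eqref{eq:one}, this shows that $(p,f)$ lies in $\graph(\widetilde T)$
and is not the weak$^*\times$norm limit of a bounded net in $\graph(T)$.
\end{proof}

For the basis $u_n=e^n-e^{n-1}$ of $\ell^1$, the operator just constructed is
Gossez's operator
$z\mapsto\big(\sum_{k>n}z_k-\sum_{k<n}z_k\big)_n$ from \cite{Gos72}. His example
and that of Section~\ref{sec:c0} are thus given by the same matrix, in bases of
two different spaces.

\end{document}
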